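# Merging cones: a short proof of sparse Steiner spanners on hyperbolic surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kisfaludi-Bak and van Wordragen showed that $n$ points on a closed hyperbolic surface of genus $g$ have a Steiner $(1+\varepsilon)$-spanner with $O(n/\sqrt\varepsilon+g/\varepsilon)$ edges, and a non-crossing one with $O(n/\varepsilon^{3/2}+g/\varepsilon^2)$ edges. We give a short proof of their theorem, including the algorithm, that assumes no earlier result on spanners. The genus term in the running time improves from $g^4\log g$ to $g^3\log g$.

## 1. Introduction

Let $S=\mathbb H^2/\Gamma$ be a closed orientable hyperbolic surface of genus $g$. Write $|xy|$ for distance in $\mathbb H^2$, and $d(x,y)=\min_{\gamma\in\Gamma}|x\,\gamma y|$ for distance on $S$. A *translate* is an image under an element of $\Gamma$.

A *Steiner $(1+\varepsilon)$-spanner* for $P\subset S$ is a graph $G$, drawn on $S$ with geodesic edges, whose vertices include $P$ and which satisfies $d_G(p,q)\le(1+\varepsilon)d(p,q)$ for all $p,q\in P$. It is *non-crossing* if edges meet only at common endpoints.

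**Theorem.** *Let $P$ be a set of $n\ge2$ points on $S$, and let $0<\varepsilon<1/2$. Then $P$ has*

- *a Steiner $(1+\varepsilon)$-spanner with at most $m=O(n/\sqrt\varepsilon+g/\varepsilon)$ edges, and*
- *a non-crossing Steiner $(1+\varepsilon)$-spanner with at most $m=O(n/\varepsilon^{3/2}+g/\varepsilon^2)$ edges.*

*Given a Dirichlet domain of $S$ with its centre and side pairings, and $P$ as points of that domain, each spanner can be built deterministically in $O(g^3\log g+m\log n)$ time on a real RAM.*

### Previous results

The edge bounds are the main theorem of Kisfaludi-Bak and van Wordragen [1], whose running time is
$$O\big((g^4+g^2\log\tfrac1\varepsilon)\log(g\log\tfrac1\varepsilon)+m\log n\big).$$
To my knowledge, theirs is the only previous proof. It improved their earlier bound of $g^{O(g)}n\varepsilon^{-1/2}\log\frac1\varepsilon$ edges with crossings [2]. In the Euclidean plane, Bhore et al. [3] proved the non-crossing bound $O(n/\varepsilon^{3/2})$ and showed that its exponent is optimal.

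### What is new

The proof is simplified in three places.

1. **The local spanner.** The proof in [1] starts from the construction of [3], which refines balanced box decompositions, and re-analyses it in five further lemmas. We replace both the construction and its transfer by one greedy rule: grow parallel cones from all the points, and merge two cones when they touch. Each edge then lies in a triangle of its own, so crossings are counted by area (Section 2). This also reproves the Euclidean edge bound of [3].
2. **The thin parts.** In [1], thin parts are treated according to their width, with decreasing numbers of portals, extra centres and bridging edges. We cut them by counting input points and put a complete graph on every long piece. A single induction then bounds the stretch everywhere (Section 4).
3. **The algorithm.** The proof in [1] explores $O(g^3)$ copies of the domain and uses quadtree tilings, dynamic point location and dynamic nearest neighbours. We cut the domain into triangles and use ordinary graph searches, each visiting $O(g)$ triangles (Section 5).

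From [1] we keep the plan of joining local spanners, built in the Klein model, through portals spaced $\sqrt\varepsilon$ apart. From [3] we keep paths whose directions stay in a cone of angle $O(\sqrt\varepsilon)$, and the charging of a crossing to the shorter edge. The merging rule is the arborescence heuristic of Rao, Sadayappan, Hwang and Shor [4], put to a different use. Bounding how often a shortest path meets a Dirichlet tiling goes back to Despré, Kolbe and Teillaud [5]; see also [6].

### Tools

We use the collar theorem, stated in Section 3, and the following standard facts.

- In $\mathbb H^2$, neighbourhoods of convex sets are convex, and nearest-point projection to a closed convex set does not increase distances.
- The subdivision formed by $M$ segments with $I$ intersecting pairs can be computed in $O(M\log M+I)$ time [7].
- The arrangement of $M$ circles and lines can be preprocessed in $O(M^2\log M)$ time for $O(\log M)$-time point location, by a plane sweep and [8].

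Throughout, $k=\lceil c/\sqrt\varepsilon\,\rceil$ for a sufficiently large absolute constant $c$. Constants implicit in estimates involving $k$ do not depend on $c$. The two edge bounds to be proved are $O(nk+gk^2)$ and $O(nk^3+gk^4)$.

## 2. Sets of bounded diameter

Let $K\subset\mathbb R^2$ be the closed cone spanned by independent vectors $a,b$. A directed edge $e$ from $p$ to $p+\alpha a+\beta b$, with $\alpha,\beta\ge0$, lies in the triangle
$$T_e=\operatorname{conv}\{p,\ p+(\alpha+\beta)a,\ p+(\alpha+\beta)b\}.$$

**Lemma 1.** *Let $X\subset z-K$ have $N$ points. In $O(N\log 2N)$ time one can build a tree with at most $2N$ edges, directed towards the root $z$, whose vertices include $X$. All its edge directions lie in $K$, and the triangles $T_e$ have disjoint interiors.*

*Proof.* Use coordinates in the basis $a,b$. Let $p\vee q$ be the coordinatewise maximum, and let the *height* $h(p)$ be the sum of the coordinates.

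Start with $X\cup\{z\}$ as the list of live points. Repeatedly choose two live points $p,q$ minimising $h(p\vee q)$. Replace them by the new live point $p\vee q$, and draw an edge to it from each, contracting edges of length zero. After $N$ steps only $z$ remains. The heights of successive merges never decrease.

Suppose the triangles of the edges leaving $p$ and $q$ have a common interior point $x$, where $p$ is removed no later than $q$. Let $\tau$ be the height of the merge that removes $p$. Then
$$h(q)\le h(p\vee q)\le h(x)<\tau .$$
So $q$ was already live before this merge, and the pair $p,q$ was a better choice. This is a contradiction.

To implement the rule, sweep a line of constant height upwards, as in [4]. The cones $p+K$ of the live points below the line cut it in intervals with disjoint interiors, which we keep in a search tree. An event is either a new input point or the touching of two neighbouring intervals. There are $O(N)$ events. ∎

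**Lemma 2.** *Let $X\subset\mathbb H^2$ have $N$ points and diameter at most $5$. In $O(Nk\log(Nk))$ time one can build a graph inside $\operatorname{conv}X$, whose vertices include $X$, such that*

- (a) *it has $O(Nk)$ edges;*
- (b) *any $p,q\in X$ are joined by a path of length at most $(1+\varepsilon/2)|pq|$;*
- (c) *every segment $\sigma$ meets $O(k^2)$ edges that are at least as long as $\sigma$.*

*Proof.* Use the Klein model centred at a point of $X$. Geodesics are straight. Within hyperbolic distance $6$ of the centre, hyperbolic and Euclidean lengths agree up to constant factors, and so do angles. Until the stretch estimate, all measurements are Euclidean.

Let $a_0,\dots,a_{8k-1}$ be the integer points on the boundary of $[-k,k]^2$ in counterclockwise order, with indices modulo $8k$. The cone $K_i$ spanned by $a_i,a_{i+1}$ has angle $\Theta(1/k)$, and $K_{i+4k}=-K_i$. Let $F_i$ be the tree of Lemma 1 for $X$ and $K_i$, with a root at distance at least $10$ from the origin.

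*Packing.* Suppose an edge $e$ of $F_i$ has length $\|e\|\ge r$ and contains a point $x$. Shrink $T_e$ about $x$ by the factor $r/\|e\|$. The result lies in $T_e$, contains $x$, and has length $\Theta(r)$ along $a_i$ and width $\Theta(r/k)$. These triangles have disjoint interiors and area $\Theta(r^2/k)$. Comparing areas gives two facts.

- (i) A disk of radius $O(r)$ meets $O(k)$ edges of $F_i$ of length at least $r$.
- (ii) A segment of length $r$ at angle $O(1/k)$ to $\pm a_i$ meets $O(1)$ such edges, since their shrunken triangles lie in one $O(r)\times O(r/k)$ rectangle.

*The graph.* Glue the $8k$ trees at the points of $X$. For each $i$, add a common vertex wherever $F_{i+1}$ meets $F_{i-1+4k}$. Charge each intersecting pair of edges in these two trees to the shorter edge. By (ii) there are $O(N)$ such pairs, so they can be found in $O(N\log 2N)$ time. The graph has $O(Nk)$ edges.

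*Paths.* Let $p,q\in X$ be distinct, with $q-p\in K_i$. Rotate the picture so that $q-p$ points horizontally to the right. The path from $p$ to the root of $F_{i+1}$ moves right and never down. The path from $q$ to the root of $F_{i-1+4k}$ moves left and never down. Both traverse the vertical strip between $p$ and $q$, so they meet, by the intermediate value theorem.

This gives a path from $p$ to $q$ with all directions in the convex cone $K^*=K_{i-1}\cup K_i\cup K_{i+1}$. In particular it stays within $O(1/k)$ of the segment $pq$.

*Stretch.* At a point $x$ of this path, both the tangent and $x-p$ lie in $K^*$. So the path makes a hyperbolic angle $O(1/k)$ with the geodesic from $p$ through $x$. The derivative of $|px|$ with respect to hyperbolic arc length is the cosine of this angle, which is $1-O(k^{-2})$. Hence the path has hyperbolic length at most $(1+O(k^{-2}))|pq|\le(1+\varepsilon/2)|pq|$.

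*Clipping.* Delete everything outside $\operatorname{conv}X$, and add the boundary of $\operatorname{conv}X$, subdivided where edges reach it. Binary search and sorting do this in $O(Nk\log(Nk))$ time. By nearest-point projection, an excursion outside the hull can be replaced by a boundary path that is no longer. So (a) and (b) hold.

For (c), apply (i) to all $8k$ trees. Only $O(k^2)$ tree edges can contain an edge counted in (c). Each of them contributes $O(1)$ such edges, and so does the convex boundary. ∎

## 3. Charts

Every $\gamma\in\Gamma\setminus\{1\}$ is a translation by some length $\ell$ along an axis. In its Fermi coordinates $(s,t)$, where $s$ is position along the axis and $t$ is signed distance from it, the metric is $dt^2+\cosh^2t\,ds^2$. For $x=(s,t)$ and $y=(s',t')$,
$$\cosh|xy|=\cosh t\cosh t'\cosh(s-s')-\sinh t\sinh t'. \tag{1}$$
In particular, $\sinh(|x\,\gamma x|/2)=\sinh(\ell/2)\cosh t$. Define
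$$\lambda(x)=\min_{\gamma\ne1}\sinh(|x\,\gamma x|/2),$$
the hyperbolic sine of the injectivity radius. Since $\ln\cosh$ is 1-Lipschitz, so is $\ln\lambda$.

**Collar theorem** ([9, Theorems 4.1.1 and 4.1.6], lifted to $\mathbb H^2$). *Up to translates, $\{\lambda\le1\}$ has at most $3g-3$ components. Each has the form $\{|t|\le W\}$ for a translation $\gamma$ that generates its stabiliser. On that component, the minimum defining $\lambda$ is attained exactly by $\gamma^{\pm1}$.*

Call these components *bands*. On a band,
$$\lambda=\sinh(\ell/2)\cosh t,\qquad\text{and hence}\qquad \ell\cosh t\le2. \tag{2}$$

Put $\rho=\ln1.01$. We use two kinds of convex sets, called *charts*.

- A **disk chart** is a ball $B(y,4\rho)$ with $\lambda(y)>1/3$. Its *core* is $B(y,2\rho)$. On this chart, $\lambda>1/4$.
- A **tube chart** lies in a band whose subset $\{\lambda\le1/2\}$ is $\{|t|\le L\}$. The chart is $\{|s|\le\ell,\ |t|\le L+2\rho\}$, and its *core* is $\{|s|\le\ell/2,\ |t|\le L\}$. On this chart, $\lambda<0.6$.

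**Selection rule.** Take a finite set $Y$ such that every point with $\lambda\ge1/4$ is within $\rho$ of $\Gamma Y$. Process each $y\in Y$ in turn.

- If $\lambda(y)>1/3$, create the disk chart at $y$, unless $d(y,y')\le\rho$ for an earlier disk centre $y'$.
- If $\lambda(y)\le1/3$, create the tube chart in the band of $y$, with $s(y)=0$, unless a translate of that band already has one.

To control how charts wrap around $S$, call $A\subset\mathbb H^2$ *faithful* if $|xy|<|x\,\gamma y|$ for all $x,y\in A$ and $\gamma\ne1$. For example, $A$ is faithful if its diameter is less than the injectivity radius at each of its points. We need one property.

> **(F)** If $A$ is faithful and $|xy|=d(x,y)$ for all $x,y$ in a set $E$, then at most one translate of $E$ meets $A$.

Indeed, if $x\in A\cap\alpha E$ and $y\in A\cap\beta E$, then $|x\,\alpha\beta^{-1}y|=d(x,y)\le|xy|$, which forces $\alpha=\beta$.

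**Lemma 3.**

- (a) *There are $O(g)$ charts, and the translates of their cores cover $\mathbb H^2$.*
- (b) *Each chart is a union of at most $12$ convex faithful sets.*
- (c) *Each chart meets $O(1)$ translates of charts.*

*Proof.* (a) The balls of radius $\rho/2$ about the disk centres embed disjointly in $S$, which has area $4\pi(g-1)$. There are at most $3g-3$ tube charts.

If $\lambda(x)\ge1/4$, take $y\in\Gamma Y$ within $\rho$ of $x$. If $\lambda(y)>1/3$, then $x$ lies in a translate of a disk core. Otherwise $\lambda\le1/2$ along $xy$, so $x$ lies in a translate of the core for the band of $y$.

If $\lambda(x)<1/4$, apply this argument to a point of the same band with $\lambda=1/4$. The second case occurs, so the band has a chart, up to translation, and $x$ is covered.

(b) A disk chart is faithful, because $8\rho<\operatorname{arsinh}(1/4)$. Cut a tube chart along $t=0$ and into six $s$-intervals of length $\ell/3$. Let $x,y$ lie in one piece, say with $0\le t(x)\le t(y)$. By (2),
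$$|xy|\le t(y)-t(x)+2/3.$$
If $\gamma\ne1$ preserves the band, it shifts $s$ by at least $\ell$, so $|x\,\gamma y|>|xy|$ by (1). Otherwise, a path from $x$ to $\gamma y$ leaves one band and enters another. Since $W-t(y)\ge\ln(1/0.6)>1/2$, its length is at least
$$(W-t(x))+(W-t(y))>t(y)-t(x)+1.$$

(c) The translates of the disk centres are $\rho$-separated. So a set of diameter $O(1)$ meets $O(1)$ translates of disk charts. This applies to a disk chart. It also applies to each half of the part $\{\lambda\ge1/4\}$ of a tube chart, because $\cosh t$ varies there by a factor less than $3$.

If a chart meets a translate of a tube chart, it lies entirely in the band of that translate. So it meets translates of only one tube chart. By (b) and (F), it meets $O(1)$ of them. ∎

## 4. The spanner

Call the lifts of the points of $P$ *terminals*. We divide the charts into overlapping *patches*. Each patch contains a smaller *cell* and one or two *walls*.

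A disk chart $B(y,4\rho)$ is a single patch. Its cell is its core, and its wall is the circle of radius $3\rho$ about $y$.

For a tube chart, we cut $[-L,L]$ into intervals. An interval $[a,b]$ gives

- the cell $\{|s|\le\ell/2,\ a\le t\le b\}$;
- the patch $\{|s|\le\ell,\ a-2\rho<t<b+2\rho\}$;
- two walls, the arcs $t=a-\rho$ and $t=b+\rho$ of the patch.

Choose the intervals greedily, starting at $a=-L$. Take the largest $b\le L$ such that either $b\le a+\rho$ or the patch contains at most $k$ terminals. Every interval except the last then has length at least $\rho$, and the closure of its patch contains more than $k$ terminals.

By (2), the patch lies within distance $2$ of the segment $\{s=0,\ a-2\rho\le t\le b+2\rho\}$. So does its closed convex hull, which also lies in the chart. This has two consequences.

- **(P1)** Every patch has at most $k$ terminals or has diameter at most $5$.
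- **(P2)** The hull of each patch meets $O(1)$ translates of hulls of patches.

For (P2), combine Lemma 3(c) with the following observation. The hull for $[a,b]$ has $t$-range inside $[a-3,b+3]$. Each such range meets $O(1)$ others, and any interval of bounded length meets $O(1)$ of them.

By (P2), each point of $S$ has $O(1)$ lifts in all the hulls together. So there are $O(g+n/k)$ patches.

### Construction

Every wall has length at most $4$. Place $k$ *portals* on it, so that each point of the wall is within $O(1/k)$ of one. Let $V\subset S$ consist of $P$ and the projections of the portals. Let $X_j$ be the set of lifts of $V$ in the $j$th patch. By (P2), $X_j$ has $O(k)$ points other than terminals, and
$$\sum_j|X_j|=O(n+gk).$$

If patch $j$ has at most $k$ terminals, let $G_j$ be the complete graph on $X_j$. Otherwise, (P1) lets us take for $G_j$ the graph of Lemma 2. In the first case $|X_j|=O(k)$, so in both cases $G_j$ lies in the hull of the patch and satisfies (a)–(c) of Lemma 2.

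Let $G$ be the union of the projections of the $G_j$ to $S$, glued at $V$. It has $O(nk+gk^2)$ edges.

### Stretch

We show that $d_G(u,v)\le(1+\varepsilon)d(u,v)$ for all $u,v\in V$, by induction on $d(u,v)$. Choose lifts, also called $u$ and $v$, such that $u$ lies in a cell and $|uv|=d(u,v)$. If $v$ lies in the patch of that cell, Lemma 2(b) finishes the proof.

Otherwise, the segment $uv$ crosses a wall of the patch at a point $x$ with $|ux|,|xv|\ge\rho$. This is clear for a disk. For a tube, every point $z$ of $uv$ satisfies $|uz|=d(u,z)$. So $|s(z)-s(u)|\le\ell/2$ by (1), and the segment stays in $|s|\le\ell$. It can therefore leave the patch only through an end, beyond a wall.

Let $w$ be a portal of this wall with $|xw|=O(1/k)$. For large $c$ we have $|xw|\le\rho/2$. We claim that
$$|uw|+|wv|\le|uv|+O(k^{-2}). \tag{3}$$
By the triangle inequality, it suffices to prove this when $|ux|=|xv|=\rho$. That configuration is unique up to isometry. In it, $w\mapsto|uw|+|wv|$ is smooth on $B(x,\rho/2)$ and is minimised at $x$. Taylor's theorem gives (3).

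Now $|uw|\ge\rho/2$ and $d(w,v)\le|wv|\le|uv|-\rho/2$. Apply Lemma 2(b) to $u,w$ and the induction hypothesis to $w,v$:
$$\begin{aligned}
d_G(u,v)&\le(1+\varepsilon/2)|uw|+(1+\varepsilon)|wv|\\
&\le(1+\varepsilon)|uv|+O(k^{-2})-\varepsilon\rho/4 .
\end{aligned}$$
Since $k^{-2}\le\varepsilon/c^2$, this is at most $(1+\varepsilon)|uv|$ for large $c$.

### Crossings

An intersection on $S$ comes from an edge of some $G_i$ meeting an edge of some $\gamma G_j$, possibly with $i=j$. Charge each such pair to its shorter edge. By Lemma 2(c) and (P2), each edge is charged $O(k^2)$ times. So there are $O(nk^3+gk^4)$ pairs.

Cut the edges of each pair at their common point, or at the ends of their overlap, and merge coincident vertices and edges. The result is non-crossing and has $O(nk^3+gk^4)$ edges. No graph distance has increased.

This proves both edge bounds. If edges are required to be shortest paths on $S$, Lemma 3(b) cuts each edge into $O(1)$ of them.

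## 5. The algorithm

Let $D$ be the Dirichlet domain, a convex polygon with $O(g)$ sides. Join its centre $o$ to its vertices. This cuts $D$ into $O(g)$ *fan triangles*, whose translates we call *tiles*. The side pairings give the three neighbours of a tile in constant time.

**Lemma 4.** *A convex faithful set $A$ meets $O(1)$ translates of each fan triangle $\Delta$.*

*Proof.* The triangle $\Delta$ and its neighbour across $\partial D$ form a quadrilateral $Q$. Each side of $Q$ joins a translate of $o$ to a vertex of its own Dirichlet domain, so it projects to a shortest path on $S$. By (F), $A$ meets the boundaries of at most four translates of $Q$. If $A$ meets $\gamma\Delta$ but misses the boundary of $\gamma Q$, then it lies inside $\gamma Q$ and meets at most two tiles. ∎

**Step 1: find $Y$.** Each fan triangle lies in an ideal triangle, obtained by extending the rays from an interior point through its vertices. An ideal triangle is covered by three isometric copies of the strip $[0,1]\times[1/2,\infty)$ of the half-plane model.

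Above height $R$, the strip has area $1/R$. Below height $R$, every point is within $\rho/2$ of one of $O(\log R)$ grid points $(i\eta,(1+\eta)^j/2)$, for a small constant $\eta$. Replace each grid point by its nearest point in the fan triangle, and let $Y$ be the set of all these points.

Take $R$ to be a large multiple of $g$. Then $|Y|=O(g\log g)$. The points of $D$ farther than $\rho/2$ from $Y$ have area $O(g/R)$, less than that of a disk of radius $\rho/2$. Such a disk about a point with $\lambda\ge1/4$ embeds in $S$, so it contains a point within $\rho/2$ of $\Gamma Y$. Hence $Y$ is as required.

**Step 2: classify each $y\in Y$.** Put $r=\min(1,\min_{\gamma\ne1}|y\,\gamma y|)$. Since $\ln\lambda$ is 1-Lipschitz, the injectivity radius is $\Omega(r)$ on $B(y,2)$. So $B(y,r)$ is covered by $O(1)$ faithful disks, and it meets $O(g)$ tiles by Lemma 4.

Search the tiles from a fan triangle $\Delta$ containing $y$, always taking the frontier tile nearest to $y$. Each visited tile $\gamma\Delta$ with $\gamma\ne1$ reveals a point $\gamma y$. Stop when the distance to the next tile exceeds $1$ or exceeds the distance to a revealed point.

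The tiles meeting $B(y,r)$ are connected under adjacency, so the search visits exactly these, in $O(g\log g)$ time. It finds $r$, and so decides whether $\lambda(y)\le1/3$. In that case the nearest revealed point gives the generator of the band. The total time is $O(g^2\log^2g)$.

**Step 3: select the charts.** For each fan triangle $\Delta$, maintain the list of chart translates that meet it. When a chart $C$ is created at $y$, search outwards from $y$ for all tiles $\gamma\Delta$ meeting $C$, and add $\gamma^{-1}C$ to the list of $\Delta$.

By Lemmas 3(b) and 4, each search takes $O(g\log g)$ time and each list has $O(g)$ entries. Both tests of the selection rule are answered by scanning the list of the triangle containing $y$. The total time is $O(g^2\log g)$.

**Step 4: find overlaps and terminals.** Testing all pairs in each list finds every overlap between a chart and a translate of a chart, in $O(g^3)$ time.

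In the half-plane model, the charts of one list are bounded by $O(g)$ circles and lines. Preprocess their arrangement for point location. Traverse it to label each face, edge and vertex with the $O(1)$ listed charts containing it. Over all lists this takes $O(g^3\log g)$ time.

For each point of $P$, find its fan triangle by binary search and make one query. This gives the terminals of every chart in time $O(n\log g)=O(n\log n+g\log g)$.

**Step 5: build $G$.** Sort the terminals of each tube chart by $t$, and scan them to form the patches. The chart overlaps and the $t$-ranges give each hull its $O(1)$ possible neighbours in (P2). Passing the portals to these neighbours gives the sets $X_j$.

A complete graph costs constant time per edge. Lemma 2 is used only on patches with more than $k$ terminals, in which case $k=O(n)$ and $\log(|X_j|k)=O(\log n)$. So this step takes $O((nk+gk^2)\log n)$ time.

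**Step 6: remove the crossings, if required.** Overlay each $G_j$ with the graphs of its $O(1)$ neighbours, in the Klein model, using [7]. By Lemma 2(c), an overlay of $M$ edges has $O(Mk^2)$ intersecting pairs. Since $\log M=O(\log(nk))$, it takes $O(Mk^2\log n)$ time.

Each intersection appears in $O(1)$ overlays. Its copies are matched in linear total time by radix sorting on the indices of the two edges and of the neighbour. So this step takes $O((nk^3+gk^4)\log n)$ time.

**Arithmetic.** No floor or transcendental function is applied to coordinates. We handle $s$ and $t$ through $e^s$ and $e^t$, and $e^\rho$ is rational. Portals need only be roughly evenly spaced, so rational parametrisations of the walls suffice.

Square roots do occur, but each number involves only $O(1)$ of them. Indeed, a chart depends on one point of $Y$ and at most one element of $\Gamma$. An interval endpoint differs by a multiple of $\rho$ from $\pm L$ or from the $t$-value of one terminal. Lemma 1 only copies coordinates. On a real RAM without square roots, as in [1], these numbers can therefore be stored symbolically and compared with constant overhead.

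The total time is $O(g^3\log g+m\log n)$, which completes the proof of the theorem. ∎
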